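\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Aligned dipolar Bose-Einstein condensate in a double-well potential:
Exact pancake limit and a parity rule for soft modes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a dipolar Bose-Einstein condensate in a harmonic trap of aspect ratio $\lambda$ that is split by a Gaussian barrier. The mean-field phase diagram of this system is known from numerical calculations at selected parameters. We prove two results for the full three-dimensional Gross-Pitaevskii equation, for every barrier height and width. The first concerns $\lambda\to\infty$. A stable symmetric condensate exists for all mean-field strengths $D\le[\sigma_c-o(1)]\lambda^2$, where $\sigma_c$ is given by a one-dimensional problem. It is the only nodeless stable state whose density, mean field and static density response remain bounded, and no such state exists beyond $\sigma_c\lambda^2$. The density profile and the norm of the response are determined exactly in this limit. The second result holds for every $\lambda$. With one exception, each odd Bogoliubov de Gennes frequency of a symmetric condensate lies strictly above a corresponding even frequency. The exception is the Josephson mode, which can become soft only where the chemical potential decreases with the number of particles.
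\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

The stability of a dipolar Bose-Einstein condensate (BEC) depends strongly on the shape of the trap~\cite{sant03,rone07}. If the dipole-dipole interaction dominates, the mean-field energy is unbounded from below, and the gas is at best a local minimum. Flattening the trap along the direction of the dipoles allows this minimum to hold more particles, until a mode of finite wavelength, the roton, becomes soft.

A barrier across the trap adds the possibility of symmetry breaking~\cite{xion09}. Asad-uz-Zaman and Blume~\cite{asad09} computed the phase diagram as a function of the aspect ratio $\lambda$ and the mean-field strength $D$, for $0.1\le\lambda\le12$ and mostly for a single barrier. They found symmetric, symmetry-broken and unstable regions. The symmetry-broken region disappeared as $\lambda$ increased, and in their pancake-shaped examples the modes that trigger the collapse were even across the barrier. Later calculations revealed instability islands~\cite{asad10} and an in-phase soft mode for two separated clouds~\cite{asad11}. For a single well, Ref.~\cite{juha22} also reports that even modes softened first in all cases computed.

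For large $\lambda$, the accepted description is a local density approximation. The cloud is treated as a family of infinite slabs and is expected to become unstable when its center reaches the roton threshold of the slab~\cite{jona13,bail15}. This idea is not ours, and Ref.~\cite{bail15} gives accurate slab data for vanishing barrier. The approximation cannot be taken for granted, however. It breaks down at the rim of the cloud, and for steep radial walls the rim becomes unstable before the bulk does~\cite{juha22} (for a recent experiment on the rim, see Ref.~\cite{kali26}). To our knowledge, no proof has reached the roton regime. Existence, symmetry and uniqueness are known if the total interaction is positive~\cite{carl15}. If it is not, stable local minima have been constructed for weak traps, which by scaling means small $D$~\cite{bell16} (see also Ref.~\cite{wu24}). The dimension reduction of Ref.~\cite{bao12} assumes interactions so weak that the axial profile is frozen.

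This paper proves existence, stability, symmetry and uniqueness for $D$ of order $\lambda^2$, up to a constant that is sharp for states with bounded response. It also derives a parity rule for the excitation spectrum that holds at every aspect ratio and for arbitrarily strong tunneling. Neither result relies on a two-mode or quasi-two-dimensional approximation.

Section~\ref{theory} sets up the mean-field equations and derives the basic estimates. Section~\ref{slab} analyzes the slab. Section~\ref{stationary} states and proves our result on the stationary solutions, and Sec.~\ref{spectrum} does the same for the excitation spectrum. Section~\ref{conclusion} summarizes and lists what remains open.

\section{Mean-field description}
\label{theory}

\subsection{Gross-Pitaevskii equation}

We use the axial oscillator units $a_z$ and $E_z$ of Ref.~\cite{asad09} and write $\epsilon=1/\lambda=\omega_\rho/\omega_z$. For $N$ dipoles of moment $d$ aligned along $z$, we normalize the wave function $u$ so that the density $n=u^2$ integrates to $D=d^2(N-1)/(E_za_z^3)$. The stationary Gross-Pitaevskii (GP) equation reads
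\begin{eqnarray}
\label{eq_gp}
L_-u=0,\qquad L_-=-\tfrac12\nabla^2+v(z)+\tfrac12\epsilon^2\rho^2+\Phi-\mu,\qquad \Phi=Wn,
\end{eqnarray}
where $v(z)=z^2/2+A\exp[-z^2/(2b^2)]$ with $A\ge0$ and $b>0$. The interaction operator is
\begin{eqnarray}
\label{eq_w}
Wn=\Big(g-\frac{8\pi}{3}\Big)n+\frac{1-3\cos^2\vartheta}{r^3}*n=(g-K)n ,
\end{eqnarray}
where the convolution is a principal value. In momentum space, $K$ multiplies by $4\pi q^2/(q^2+q_z^2)$, with $\vec q$ the momentum in the $xy$-plane. Thus $0\le K\le4\pi$. The $s$-wave scattering length $a_s$ enters through $g=8\pi/3+4\pi\hbar^2a_s/(md^2)$. The purely dipolar gas of Ref.~\cite{asad09} has $g=8\pi/3$. Except in Sec.~\ref{spectrum}, we assume $0<g<4\pi$.

At fixed $\vec q$, $K$ acts on functions of $z$ through the kernel
\begin{eqnarray}
\label{eq_kq}
K_q(z,z')=2\pi q\,e^{-q|z-z'|}.
\end{eqnarray}
Throughout, ``even'' and ``odd'' refer to $z\to-z$. For an odd function $s$, we define the even function $s^\sharp=\mathrm{sgn}(z)s$. The kernel factorizes when $z$ and $z'$ have opposite signs, so that
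\begin{eqnarray}
\label{eq_refl}
\langle s^\sharp,K_qs^\sharp\rangle-\langle s,K_qs\rangle=8\pi q\left|\int_0^\infty e^{-qz}s(z)\,dz\right|^2\ge0 .
\end{eqnarray}
This is an instance of reflection positivity~\cite{froh78}. Lopes and Mari\c{s}~\cite{lope08} used identities of this kind to prove the symmetry of minimizers, among them those of the closely related Davey-Stewartson functional.

Let $\Sigma$ be the space of functions with finite kinetic and trap energy, and let $\|\cdot\|$ be the $L^2$ norm. By a \emph{state} we mean a positive solution $u\in\Sigma$ of Eq.~(\ref{eq_gp}). No symmetry is assumed. Since $W$ is bounded on $L^r$ for $1<r<\infty$~\cite{carl08}, the usual elliptic bootstrap shows that a state is smooth and decays rapidly together with its derivatives. We call $\sup u+\sup|\Phi|$ its \emph{size}.

\subsection{Bogoliubov de Gennes equations}

With $L_+=L_-+2uWu$, the Bogoliubov de Gennes equations read $L_+f=\omega\tilde f$ and $L_-\tilde f=\omega f$. The associated quadratic forms are
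\begin{eqnarray}
T(f)=\langle f,L_-f\rangle=\tfrac12\int n\,|\nabla(f/u)|^2,\qquad
Q(f)=\langle f,L_+f\rangle=T(f)+2\langle uf,Wuf\rangle .
\end{eqnarray}
Leaving out the global phase mode, the values of $\omega^2$ are the min-max values of $Q(f)/R(f)$ on $f\perp u$, where
\begin{eqnarray}
\label{eq_r}
R(f)=\langle f,L_-^{-1}f\rangle=\sup_{\tilde f}\,[2\,\mathrm{Re}\langle f,\tilde f\rangle-T(\tilde f)].
\end{eqnarray}
We measure stability by the \emph{margin}
\begin{eqnarray}
\label{eq_margin}
\kappa(u)=\inf_{f\perp u}\,Q(f)/\|uf\|^2 .
\end{eqnarray}
If $\kappa(u)<0$, a frequency is imaginary. If $\kappa(u)>0$, all frequencies are real, and $u$ is a strict local minimum of the energy at fixed $D$, up to a phase. In that case $2/\kappa(u)$ is the norm of the static density response, i.e., the largest ratio $\|\delta n\|/\|\delta V\|$ produced by a weak potential $\delta V$.

\subsection{Estimates for density fluctuations}

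Near the rim of a large cloud, $L_+$ has no gap that is uniform in $\lambda$. We therefore work with the density fluctuation $uf$ instead of $f$.

Let $h=-\frac12\partial_z^2+v$ have ground state $\chi_0>0$ with energy $e_0$, and let $H_0=-\frac12\nabla_\rho^2+h-e_0$. We introduce the weight
\[
\chi(z)=\chi_0(z)+t\,\mathrm{sech}\,z,\qquad 0<t\le1 .
\]
Since $(h-e_0)\,\mathrm{sech}\,z$ is negative only on a bounded set, we have $(h-e_0)\chi\ge-\theta\chi$ with $\theta=O(t)$.

Let $u$ be any positive solution of an equation $(H_0+\Theta)u=0$. For a state, $\Theta=e_0-\mu+\epsilon^2\rho^2/2+\Phi$. For real $f\in C_c^\infty$ and $0\le\alpha\le1$, we set $a=u/\chi$, $p=n/\chi$, $G=uf/\chi$ and
\begin{eqnarray}
T_\alpha(G)&=&\frac12\int\frac{|\nabla G-G\nabla\ln p|^2}{\max(a,\alpha)^2},\\
F_\alpha(G)&=&T_\alpha(G)+(2g-\kappa)\|\chi G\|^2-2\langle\chi G,K\chi G\rangle ,
\end{eqnarray}
where $\kappa$ is a real parameter. Since $f/u=G/p$, we have $T_0(G)=T(f)$. The forms decrease with $\alpha$, so that
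\begin{eqnarray}
\label{eq_fq}
F_\alpha(G)\le F_0(G)=Q(f)-\kappa\|uf\|^2 .
\end{eqnarray}

Integration by parts gives $\int|\nabla G-G\nabla\ln p|^2=\int[|\nabla G|^2+G^2\nabla^2p/p]$, and
\[
\frac{\nabla^2p}{p}=2\frac{\nabla^2u}{u}-\frac{\chi''}{\chi}+2|\nabla\ln a|^2\ge2(v-e_0)+4\Theta-2\theta .
\]
If $\max(a,\alpha)\le\bar a$ on the support of $G$, we thus obtain our basic inequality,
\begin{eqnarray}
\label{eq_key}
\bar a^2\,T_\alpha(G)\ge\langle G,(H_0+2\Theta-\theta)G\rangle .
\end{eqnarray}
Suppose that $a$ is bounded from above and $\Theta$ from below. Because $v\ge z^2/2$ and $\chi$ is bounded away from zero on finite intervals, Eq.~(\ref{eq_key}) implies
\begin{eqnarray}
\label{eq_comp}
\|\nabla G\|^2+\|zG\|^2+\|G\|^2\le C\,[T_\alpha(G)+\|\chi G\|^2].
\end{eqnarray}
This extends to all $f\in\Sigma$ by approximation. Furthermore, the $q$-derivative of the kernel (\ref{eq_kq}) is at most $2\pi$ in modulus. Hence, in operator norm,
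\begin{eqnarray}
\label{eq_lip}
\|\chi(K_q-K_{q'})\chi\|\le2\pi\|\chi\|^2|q-q'| .
\end{eqnarray}
The following lemma shows that the dilute part of the cloud cannot cause an instability.

\medskip\noindent
{\bf Lemma 1.} {\it Let $\kappa<2g$. There are $\theta_0,\alpha_0,c>0$, depending only on $\kappa$, $g$ and $v$, with the following property. If $\theta\le\theta_0$ and $\alpha\le\alpha_0$, and if $\Theta\ge-\theta_0$ and $a\le\alpha_0$ on the support of $G$, then $F_\alpha(G)\ge c\|G\|^2$.}

\smallskip\noindent
{\it Proof.} Let $X=\|\chi G\|^2$, $Y=\langle G,H_0G\rangle$ and $\gamma=2g-\kappa$. The operator $h-e_0+\chi_0^2$ is strictly positive and $\chi\ge\chi_0$, so $\|G\|^2\le C_0(X+Y)$. Equation~(\ref{eq_lip}) with $q'=0$ gives
\[
2\langle\chi G,K\chi G\rangle\le4\pi\|\chi\|^2\|G\|\,\|\nabla_\rho G\|\le C\sqrt{(X+Y)Y}\le\gamma X/2+C_1Y .
\]
The constants do not depend on $t$. Equation~(\ref{eq_key}) gives $\alpha_0^2T_\alpha\ge Y-3\theta_0C_0(X+Y)$. For $6\theta_0C_0\le1$, it follows that $Y\le2\alpha_0^2T_\alpha+6\theta_0C_0X$. For small $\theta_0$ and $\alpha_0$ we therefore have $(C_1+1)Y\le T_\alpha+\gamma X/4$, and so $F_\alpha\ge\gamma X/4+Y\ge c\|G\|^2$. $\square$

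\section{Slab model}
\label{slab}

For $\epsilon=0$, a solution $U(z)$ with chemical potential $\nu$ obeys
\begin{eqnarray}
\label{eq_slab}
(h+gU^2)U=\nu U .
\end{eqnarray}
We use the following standard facts, which rest on the strict convexity in $U^2$ of $\int[\frac12U'^2+(v-\nu)U^2+\frac g2U^4]\,dz$ (cf.\ Ref.~\cite{lieb00}) and on the maximum principle. For $\nu>e_0$, Eq.~(\ref{eq_slab}) has exactly one positive decaying solution $U_\nu$, which is even and minimizes this functional. For $\nu\le e_0$ it has none, and we set $U_\nu=0$. The function $U_\nu$ depends continuously on $\nu$ and obeys $gU_\nu^2\le\nu$ for $\nu>e_0$. It decays faster than any exponential, uniformly for bounded $\nu$.

The minimum of the functional is $\Omega(\nu)=-\frac g2\int U_\nu^4dz$, and $\Omega'(\nu)=-\|U_\nu\|^2$. Hence
\begin{eqnarray}
\label{eq_sigma}
S(\mu)\equiv2\pi\int_{e_0}^\mu\|U_\nu\|^2d\nu=\pi g\int U_\mu^4\,dz .
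\end{eqnarray}
This function is strictly increasing for $\mu\ge e_0$.

For $u=U_\nu$, the forms of Sec.~\ref{theory} decompose with respect to $\vec q$. In particular, $Q$ becomes
\begin{eqnarray}
Q_{\nu,q}(f)=\big\langle f,\big(h+\tfrac12q^2+3gU_\nu^2-\nu\big)f\big\rangle-2\langle U_\nu f,K_qU_\nu f\rangle .
\end{eqnarray}
The margin of the slab is
\begin{eqnarray}
\kappa_{\mathrm s}(\nu)=\inf_{q\ge0}\ \inf_f\ Q_{\nu,q}(f)/\|U_\nu f\|^2 .
\end{eqnarray}
Wide wave packets show that the same infimum is obtained from three-dimensional functions of compact support. The choice $q=0$, $f=U_\nu$ gives $\kappa_{\mathrm s}\le2g$. We write $\kappa_{\mathrm s}^-(\nu)$ for the infimum over odd $f$.

\medskip\noindent
{\bf Lemma 2.} {\it
i) Fix $t$. Let $I\subset(e_0,\infty)$ be compact and let $\kappa<\kappa_{\mathrm s}$ on $I$. There are $\alpha,c>0$ such that the slab obeys $F_\alpha(G)\ge c\|G\|^2$ for all $G$ and all $\nu$ in a neighborhood of $I$. The same holds for odd $G$ if $\kappa<\kappa_{\mathrm s}^-$ on $I$.

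ii) The function $\kappa_{\mathrm s}$ is continuous, tends to $2g$ as $\nu\downarrow e_0$, and is negative for large $\nu$.

iii) $\kappa_{\mathrm s}^-(\nu)>\kappa_{\mathrm s}(\nu)$ for all $\nu>e_0$.}

\smallskip\noindent
{\it Proof.} We work at fixed $q$ with real functions of $z$. We first note that
\begin{eqnarray}
\label{eq_ext}
F_0(G)\ge[\kappa_{\mathrm s}(\nu)-\kappa]\,\|\chi G\|^2
\end{eqnarray}
holds for every $G\in H^1(\mathbb R)$. Indeed, $T_0=\frac12\int U_\nu^2(\xi'^2+q^2\xi^2)$ with $\xi=G/p$. Truncating the values of $\xi$ does not increase $T_0$, and a bounded $\xi$ can be cut off at large $|z|$ at vanishing cost. The other terms of $F_0$ are continuous in $L^2$.

i) If the claim fails, there are $\alpha_j\to0$, $\nu_j\to\nu\in I$, momenta $q_j$ and normalized $G_j$ with $\limsup F_{\alpha_j}(G_j)\le0$. Then $T_{\alpha_j}(G_j)$ is bounded. By Eq.~(\ref{eq_comp}), so are $q_j$, $\|G_j'\|$ and $\|zG_j\|$. Along a subsequence, $q_j\to q$, and $G_j\to G$ strongly in $L^2$ and weakly in $H^1$. The coefficients of $T_{\alpha_j}$ converge uniformly on finite intervals, and the interaction terms converge by Eq.~(\ref{eq_lip}). Lower semicontinuity gives $F_0(G)\le0$ with $\|G\|=1$, which contradicts Eq.~(\ref{eq_ext}). All steps preserve oddness.

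ii) By i), $\kappa_{\mathrm s}$ and $\kappa_{\mathrm s}^-$ are lower semicontinuous. As infima of continuous functions, they are also upper semicontinuous. For $\nu\downarrow e_0$, both $\Theta=e_0-\nu+gU_\nu^2$ and $U_\nu/\chi$ tend to zero uniformly, so Lemma 1 gives $\kappa_{\mathrm s}\to2g$.

For large $\nu$, minimizing the integrand pointwise gives $\Omega(\nu)\ge\frac12\|U_\nu'\|^2-c_0\nu^{5/2}$, where $c_0=(2g)^{-1}\int(1-y^2/2)_+^2dy$. Trial functions $\sqrt\nu\,\phi(z/\sqrt\nu)$ with $\phi\in C_c^\infty$ give $\Omega(\nu)\le-[c_0-o(1)]\nu^{5/2}$. With $n=U_\nu^2$, it follows that $\|n\|^2\sim2c_0\nu^{5/2}/g$ and $\|n'\|^2\le(4\nu/g)\|U_\nu'\|^2=o(\nu^{7/2})$. Also, $\|U_\nu\|^2\le-\Omega(2\nu)/\nu=O(\nu^{3/2})$. The multiplier of $W$ is at most $g-4\pi+4\pi q_z^2/q^2$, so that
\[
Q_{\nu,q}(U_\nu)\le\tfrac12q^2\|U_\nu\|^2-2(4\pi-g)\|n\|^2+8\pi\|n'\|^2/q^2 .
\]
This is negative for $q^2=\tau\nu$ with $\tau$ small and fixed and $\nu$ large.

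iii) Suppose that $\kappa_{\mathrm s}^-(\nu)=\kappa_{\mathrm s}(\nu)=\kappa$. The compactness argument of i) yields a $q$ and an odd $G\ne0$ with $F_0(G)\le0$. Let $f=G/a$ and $P=\int_0^\infty e^{-qz}U_\nu f\,dz$. Equation~(\ref{eq_refl}) gives $F_0(G^\sharp)=F_0(G)-16\pi qP^2$. By Eq.~(\ref{eq_ext}), $qP=0$, and both $G$ and $G^\sharp$ minimize $F_0$. Thus $f$ solves
\[
\big[h+\tfrac12q^2+(3g-\kappa)U_\nu^2-\nu\big]f=2U_\nu\phi,\qquad-\phi''+q^2\phi=4\pi q^2U_\nu f,
\]
with $\phi=K_qU_\nu f$, and $f^\sharp$ solves the corresponding equations. Both are therefore continuously differentiable, which forces $f(0)=f'(0)=0$. Moreover, $\phi(0)=0$ by parity, and $\phi'(0)=4\pi q^2P=0$. Uniqueness for ordinary differential equations gives $f=0$, a contradiction. $\square$
\medskip

By ii), $\kappa_{\mathrm s}$ has a smallest zero $\nu_c\in(e_0,\infty)$. This is the roton threshold of the slab. We define
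\begin{eqnarray}
\label{eq_sigmac}
\sigma_c=S(\nu_c)=\pi g\int U_{\nu_c}^4dz,\qquad
\kappa_*(\mu)=\inf_{e_0<\nu\le\mu}\kappa_{\mathrm s}(\nu),
\end{eqnarray}
with $\kappa_*(e_0)=2g$. The function $\kappa_*$ is continuous and non-increasing, is positive below $\nu_c$, and vanishes at $\nu_c$. Lastly, let $\kappa_{\mathrm{odd}}$ be the smaller of $2g$ and the infimum of $\kappa_{\mathrm s}^-$ over $(e_0,\nu_c]$. Lemma 2 and the continuity of $\kappa_{\mathrm s}^-$ show that $\kappa_{\mathrm{odd}}>0$.

\section{Discussion of stationary solutions}
\label{stationary}

This section determines the stable region of the phase diagram for large aspect ratio.

\medskip\noindent
{\bf Result 1.} {\it Fix $A\ge0$, $b>0$ and $0<g<4\pi$.

i) Let $0<\sigma<\sigma_c$. For all sufficiently large $\lambda$, the ground state of the non-interacting gas continues to a smooth branch of states $u_D$, $0<D\le\sigma\lambda^2$. These states are even and cylindrically symmetric, and they obey $L_+>0$ and $d\mu/dD>0$. Their sizes are bounded, and their margins are bounded away from zero, uniformly in $D$ and $\lambda$.

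ii) Let $D=\sigma\lambda^2$ and $\lambda\to\infty$. Then $\mu$ tends to the root $\mu_\sigma$ of $S(\mu_\sigma)=\sigma$, and
\begin{eqnarray}
\sup_{\vec r}\,\big|u_D(\vec r)-U_{\mu_\sigma-\rho^2/(2\lambda^2)}(z)\big|\to0,\qquad\kappa(u_D)\to\kappa_*(\mu_\sigma).
\end{eqnarray}
The limiting margin tends to zero as $\sigma\uparrow\sigma_c$. In contrast, the margin restricted to odd $f$ has a lower limit of at least $\kappa_{\mathrm{odd}}$ for every $\sigma<\sigma_c$.

iii) For any $M,\kappa>0$ there is a $\sigma<\sigma_c$ such that, for all sufficiently large $\lambda$, every state of size at most $M$ and margin at least $\kappa$ has $D\le\sigma\lambda^2$ and equals $u_D$.}
\medskip

Thus the symmetric branch meets neither a bifurcation nor an instability island below $[\sigma_c-o(1)]\lambda^2$. Part iii) excludes disconnected branches of bounded size and response, symmetry-broken ones included, and shows that $\sigma_c$ is sharp in this class.

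The proof is a bootstrap. We consider sequences of states with $\epsilon\to0$ and size at most $M$, suppress the sequence index, and pass to subsequences freely. We call such a sequence \emph{flat} if $\sup|\nabla_\rho n|\to0$. We show that a positive margin forces flatness, that flatness fixes the profile, and that the profile fixes the margin.

\subsection{Uniform bounds}

A state is the ground state of $L_-$, so $|\mu-e_0-\epsilon|\le M$. We may thus assume that $\mu$ converges to some $\bar\mu$. Let $w=(1+z^2+\epsilon^2\rho^2)^{1/2}$. For each $\ell>0$, the function $e^{-\ell w}$ is a supersolution for $L_-$ wherever $w$ exceeds a constant that depends only on $\ell$, $M$ and $e_0$. The maximum principle and interior elliptic estimates give
\begin{eqnarray}
\label{eq_decay}
u+|\nabla u|\le C_\ell\,e^{-\ell w},\qquad D\le C\epsilon^{-2},
\end{eqnarray}
together with a uniform H\"older bound on $\nabla u$. In particular, Eq.~(\ref{eq_comp}) holds uniformly for each fixed $t$.

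The density is uniformly Lipschitz continuous and at most $Ce^{-|z|}$. In the convolution in Eq.~(\ref{eq_w}), distances below $r_1$ therefore contribute $O(r_1)$, and distances above $r_2$ contribute $O(1/r_2)$. This has two consequences. First, $\Phi\to0$ as $|z|\to\infty$, uniformly along the sequence. Second, if translates of $n$ in the $xy$-plane converge locally uniformly to $n_\infty$, the translates of $\Phi$ converge locally uniformly to $Wn_\infty$.

If $n_\infty$ depends on $z$ only, then $Wn_\infty=gn_\infty$. To see this, integrate the dipolar kernel over the part of the plane at height $z$ that lies outside the ball of radius $r_1$. The result is $2\pi(r_1^2-z^2)_+/r_1^3$, which tends to $(8\pi/3)\delta(z)$.

We also need to remove the constraint in Eq.~(\ref{eq_margin}). Let $D\to\infty$, and let $f$ be such that $\int u|f|=O(1)$. Put $f_\perp=f-\langle u,f\rangle u/D$. Since $L_+u=2\Phi u$,
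\begin{eqnarray}
\label{eq_perp}
Q(f_\perp)=Q(f)+O(1/D),\qquad\|uf_\perp-uf\|=O(D^{-1/2}).
\end{eqnarray}

\subsection{Density profile}

\noindent
{\bf Lemma 3.} {\it A sequence with $\kappa(u)\ge\kappa>0$ is flat.}

\smallskip\noindent
{\it Proof.} We test stability with a localized translation, as in the proofs of De Giorgi's conjecture in two dimensions~\cite{bere97,ghou98}. Let $f_0=\partial_xu$ and $s=uf_0=\partial_xn/2$. Differentiating Eq.~(\ref{eq_gp}) gives $L_+f_0=-\epsilon^2xu$. Since $f_0\perp u$,
\[
\kappa\|s\|^2\le Q(f_0)=\epsilon^2D/2\le C .
\]
If $D$ stays bounded, then $\|s\|\to0$, and the H\"older bound gives $\sup|s|\to0$. So let $D\to\infty$. The quantity $T(f_0)=Q(f_0)-2\langle s,Ws\rangle$ is bounded. By Eq.~(\ref{eq_comp}) with $t=1$, so is $\|s/\chi\|$.

Take any sequence of points in the $xy$-plane. Let $\eta(\vec\rho)$ be a fixed smooth function of compact support, with $0\le\eta\le1$ and $\eta=1$ on the unit disk, translated to these points. Then
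\begin{eqnarray}
Q(\eta f_0)=-\epsilon^2\int\eta^2xs+\frac12\int|\nabla\eta|^2f_0^2-2\langle\eta s,[K,\eta]s\rangle .
\end{eqnarray}
By Eq.~(\ref{eq_decay}), the first term is $O(\epsilon)$ for fixed $\eta$, and the second is at most $C\int|\nabla\eta|^2d^2\rho$. For the third, we expand $\eta$ in plane waves. Equation~(\ref{eq_lip}) bounds the norm of $[\chi K\chi,e^{i\vec q\cdot\vec\rho}]$ by $Cq$, so the third term is at most $C\|s/\chi\|^2\int q|\hat\eta|\,d^2q$. The margin and Eq.~(\ref{eq_perp}) now give
\begin{eqnarray}
\limsup\,\kappa\|\eta s\|^2\le C\int|\nabla\eta|^2d^2\rho+C\int q|\hat\eta(\vec q)|\,d^2q ,
\end{eqnarray}
with $C$ independent of $\eta$. In two dimensions, a logarithmic cutoff makes the first integral as small as we wish. Dilating $\eta$ by a factor $L>1$ then leaves the first integral unchanged and divides the second by $L$. Hence the integral of $s^2$ over the unit cylinder around the chosen points tends to zero. The points were arbitrary, so the H\"older bound gives $\sup|s|\to0$. The same argument applies to $\partial_y$. $\square$

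\medskip\noindent
{\bf Lemma 4.} {\it For a flat sequence, put $\nu(\vec\rho)=\bar\mu-\epsilon^2\rho^2/2$. Then $u-U_{\nu(\vec\rho)}$ and $\Phi-gU_{\nu(\vec\rho)}^2$ tend to zero uniformly on $\mathbb R^3$. Moreover, $\bar\mu\ge e_0$ and $\epsilon^2D\to S(\bar\mu)$.}

\smallskip\noindent
{\it Proof.} Move an arbitrary sequence of points $\vec\rho_0$ to the origin. If $\epsilon\rho_0\to\infty$, the translates of $u$ tend to zero by Eq.~(\ref{eq_decay}), and so do those of $\Phi$. Otherwise we may assume that $\nu(\vec\rho_0)\to\nu$ and that the translates of $u$ converge locally in $C^1$. By flatness, the limit is a function $U(z)\ge0$. The translates of $\Phi$ then tend to $gU^2$, and $U$ solves Eq.~(\ref{eq_slab}). If $U\ne0$, then $U=U_\nu$. If $U=0$, the inequality $L_-\ge0$ passes to the limit and gives $H_0+e_0-\nu\ge0$. Thus $\nu\le e_0$, and again $U=U_\nu$. All functions involved are uniformly small at large $|z|$, so the convergence is uniform.

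It follows that $\Phi\ge-o(1)$, and hence $\bar\mu\ge e_0$. The limit of $\epsilon^2D$ follows by dominated convergence in the variable $\epsilon\vec\rho$. $\square$

\subsection{Stability margin}

\noindent
{\bf Lemma 5.} {\it Consider a flat sequence.

i) If $\bar\mu>e_0$, then $\limsup\kappa(u)\le\kappa_*(\bar\mu)$.

ii) If $\kappa<\kappa_*(\bar\mu)$, then eventually $Q(f)\ge\kappa\|uf\|^2$ for all $f\in\Sigma$.

iii) If the states are even, $\bar\mu\le\nu_c$ and $\kappa<\kappa_{\mathrm{odd}}$, the same inequality eventually holds for all odd $f$.}

\smallskip\noindent
{\it Proof.} i) Fix $\nu\in(e_0,\bar\mu]$ and $f\in C_c^\infty$, and translate $f$ to a point where $\nu(\vec\rho)=\nu$. By Lemma 4, $Q(f)$ and $\|uf\|$ tend to their slab values, and $D\to\infty$. Equation~(\ref{eq_perp}) gives $\limsup\kappa(u)\le\kappa_{\mathrm s}(\nu)$.

ii) We fix the constants in the following order. Take $\theta_0$ and $\alpha_0$ from Lemma 1, and choose $t$ so that $\theta\le\theta_0$. Choose $\nu_1\in(e_0,e_0+\theta_0/2)$ so that $U_\nu/\chi\le\alpha_0/2$ for all $\nu\le\nu_1$. Choose $0<\alpha\le\alpha_0$ according to Lemma 2 i) for the interval $[\nu_1,\bar\mu]$, which may be empty. Let $c$ be the smaller of the constants in the two lemmas.

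We now localize in the standard way~\cite{cyco87}, but in $G$ rather than in $f$. Let $\eta$ be smooth and supported in the unit disk, with $\int\eta^2d^2\rho=1$, and put $\eta_{\vec y}(\vec\rho)=L^{-1}\eta((\vec\rho-\vec y)/L)$. Since $\int\eta_{\vec y}^2\,d^2y=1$, the cross terms cancel and
\[
\int T_\alpha(\eta_{\vec y}G)\,d^2y\le T_\alpha(G)+C(\alpha L)^{-2}\|G\|^2 .
\]
In the nonlocal term, the integration over $\vec y$ replaces $\chi K_q\chi$ by its average over momentum shifts. The shifts are distributed according to $|\hat\eta_{\vec 0}|^2/(2\pi)^2$ and have mean length $O(1/L)$. By Eq.~(\ref{eq_lip}), we can fix $L$ so large that
\begin{eqnarray}
\label{eq_ims}
F_\alpha(G)\ge\int F_\alpha(\eta_{\vec y}G)\,d^2y-\frac c2\|G\|^2 .
\end{eqnarray}

It remains to show that eventually $F_\alpha(G)\ge\frac c2\|G\|^2$ for every $G$ supported in a cylinder of radius $L$. Suppose that normalized functions $G$, in cylinders with centers $\vec y$, violate this along a subsequence. We may assume that $\nu(\vec y)\to\nu\in[-\infty,\bar\mu]$.

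Let $\nu<\nu_1$. Lemma 4 and the decay (\ref{eq_decay}) imply that $(u-U_{\nu(\vec\rho)})/\chi\to0$ uniformly. On the cylinder we thus have $a\le\alpha_0/2+o(1)$ and $\Theta\ge-\theta_0/2-o(1)$. This contradicts Lemma 1.

Let $\nu\ge\nu_1$. Since $T_\alpha(G)$ is bounded, Eq.~(\ref{eq_comp}) shows that a subsequence of the translated $G$ converges strongly in $L^2$ and weakly in $H^1$. The translated $u$ converge locally in $C^1$ to $U_\nu>0$, so the coefficients of $T_\alpha$ converge locally uniformly. The limit is a normalized function for which the slab form $F_\alpha$ is at most $c/2$. Because $\alpha>0$, it can be cut off at large $|z|$ at vanishing cost. This contradicts Lemma 2 i).

Equation~(\ref{eq_ims}) now gives $F_\alpha\ge0$. Equation~(\ref{eq_fq}) and the density of $C_c^\infty$ in $\Sigma$ prove ii).

iii) The localization preserves oddness, so the same argument applies with the odd version of Lemma 2 i). $\square$

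\subsection{Existence and uniqueness}

We now prove Result 1. Fix $\mu_0\in(e_0,\nu_c)$, any $M>\nu_c+\sqrt{\nu_c/g}$, and any $0<\kappa<\kappa'<\kappa_*(\mu_0)$. Let $\mathcal S$ be the set of states with $\mu\le\mu_0$, size at most $M$ and margin at least $\kappa$. Lemmas 3 to 5 apply to every sequence of such states with $\lambda\to\infty$. For large $\lambda$, every member of $\mathcal S$ therefore obeys the stronger bounds
\begin{eqnarray}
\label{eq_boot}
\sup u+\sup|\Phi|<M,\qquad L_+\ge\kappa'n .
\end{eqnarray}
We fix such a $\lambda$, with $e_0+\epsilon<\mu_0$.

Describe a state by $(D,\mu,\psi)$, where $\psi=u/\sqrt D$ lies in the operator domain of the trap Hamiltonian, and add the non-interacting ground state to $\mathcal S$ as the point with $D=0$. Then $\mathcal S$ is compact. Indeed, $D$, $\mu$ and $\Phi$ are bounded, so the GP equation bounds $\psi$ in this domain. A subsequence converges in $L^2\cap L^6$ and hence, by the GP equation, in the domain. The conditions that define $\mathcal S$ pass to the limit.

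At each point of $\mathcal S$, the form $Q$ is strictly positive on $\psi^\perp$. By the implicit function theorem, the nearby normalized solutions form a single smooth curve parametrized by $D$. They are positive, because the lowest eigenvalue of $L_-$ is simple and isolated. Their size is below $M$. Their margin is at least $\kappa$: near a point with $D>0$, this holds because $L_+-\kappa n$ has a strictly positive lowest eigenvalue by Eq.~(\ref{eq_boot}), and near $D=0$ the margin diverges. Differentiating the GP equation and the normalization gives
\begin{eqnarray}
\label{eq_dmu}
L_+\partial_Du=\frac{d\mu}{dD}\,u,\qquad\langle u,\partial_Du\rangle=\frac12 ,
\end{eqnarray}
so that $d\mu/dD=2Q(\partial_Du)>0$.

A curve can thus leave $\mathcal S$ only at $D=0$, or through $\mu=\mu_0$ in the direction of increasing $D$. By compactness, every point of $\mathcal S$ can be continued down to $D=0$. By local uniqueness, $\mathcal S$ is a single branch, which runs from $D=0$ to $\mu=\mu_0$. Rotations about the $z$-axis and the reflection map $\mathcal S$ to itself at fixed $D$, so they leave each $u_D$ invariant. By Lemma 4, the branch reaches $D=[S(\mu_0)+o(1)]\lambda^2$. Choosing $S(\mu_0)>\sigma$ proves i), and Lemmas 4 and 5 give ii).

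For iii), let $M$ and $\kappa$ be arbitrary, and choose $\mu_0\in(e_0,\nu_c)$ with $\kappa_*(\mu_0)<\kappa$. By Lemmas 3 and 5 i), all states in question have $\mu<\mu_0$ once $\lambda$ is large. After increasing $M$ and decreasing $\kappa$, they belong to a set $\mathcal S$ of the above kind. Any $\sigma\in(S(\mu_0),\sigma_c)$ then has the stated property. $\square$

\section{Discussion of the excitation spectrum}
\label{spectrum}

In this section, $\lambda$, $D$, $A$, $b$ and $g$ are arbitrary. For an even and cylindrically symmetric state, the modes can be labeled by their azimuthal quantum number $k$ and their parity. We denote the squared frequencies of the even and odd modes by $(\omega^+_{k,j})^2$ and $(\omega^-_{k,j})^2$, with $j=1,2,\ldots$ in ascending order. The phase mode is left out. The mode with frequency $\omega^-_{0,1}$ is the one that Ref.~\cite{asad09} identifies with the Josephson oscillation.

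\medskip\noindent
{\bf Result 2.} {\it Let $u$ be an even, cylindrically symmetric state with no imaginary even frequency.

i) For all $j\ge1$,
\begin{eqnarray}
(\omega^-_{k,j})^2>(\omega^+_{k,j})^2\quad(k\ne0),\qquad(\omega^-_{0,j+1})^2>(\omega^+_{0,j})^2 .
\end{eqnarray}

ii) If $u$ lies on a differentiable branch of even states and $d\mu/dD\ge0$ at $u$, then also $(\omega^-_{0,1})^2>0$.}

\smallskip\noindent
{\it Proof.} An odd $f\in\Sigma$ vanishes at $z=0$. Hence $f^\sharp\in\Sigma$ and $T(f^\sharp)=T(f)$. We apply Eq.~(\ref{eq_refl}) to $uf$ at each $\vec q$. In Eq.~(\ref{eq_r}), the supremum for odd $f$ can be restricted to odd $\tilde f$, and $\tilde f^\sharp$ gives the same value for $f^\sharp$. Thus
\begin{eqnarray}
\label{eq_order}
Q(f^\sharp)\le Q(f),\qquad R(f^\sharp)\ge R(f).
\end{eqnarray}

To make the conclusions strict, we use that smooth solutions of an analytic elliptic system are real analytic~\cite{morr58}. With $-\nabla^2\phi=u^2$, we have $\Phi=gu^2+4\pi\nabla_\rho^2\phi$. The pair $(u,\phi)$ thus solves a second-order system whose principal symbol is triangular, with multiples of the Laplacian on the diagonal. Hence $u$ is analytic. The same argument, with $-\nabla^2\phi=uf$, applies to the modes. Consequently, \emph{a nonzero odd combination $f$ of finitely many modes cannot have an analytic $f^\sharp$}. Otherwise $f$ and $f^\sharp$, which agree for $z>0$, would agree everywhere.

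i) Let $k\ne0$ and $\Lambda=(\omega^+_{k,j})^2\ge0$, and suppose that $(\omega^-_{k,j})^2\le\Lambda$. The span of the first $j$ odd modes contains an $f\ne0$ such that $f^\sharp$ is orthogonal, with respect to $R$, to the first $j-1$ even modes. Then
\[
\Lambda R(f^\sharp)\le Q(f^\sharp)\le Q(f)\le\Lambda R(f)\le\Lambda R(f^\sharp).
\]
Equality holds throughout. Thus $f^\sharp$ is an even mode and hence analytic, which is impossible. For $k=0$, we use the first $j+1$ odd modes and impose $f^\sharp\perp u$ in addition.

ii) Any real even $f$ can be written as $f=f_1+2\langle u,f\rangle\partial_Du$ with $f_1\perp u$. Equation~(\ref{eq_dmu}) gives, as in the argument of Vakhitov and Kolokolov~\cite{vakh73},
\[
Q(f)=Q(f_1)+2\langle u,f\rangle^2\,d\mu/dD\ge0 .
\]
If the lowest odd mode $f$ had $Q(f)\le0$, Eq.~(\ref{eq_order}) would give $Q(f^\sharp)=0$. Then $L_+f^\sharp=0$, and $f^\sharp$ would be analytic, which is impossible. $\square$
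\medskip

Result 2 leaves two ways for the symmetric branch to lose its stability. Either an even mode becomes soft, or the Josephson mode becomes soft at a point where $d\mu/dD<0$. In particular, the first angular roton to become soft always has its density peaks at the same angles in the two wells. The even parity that Ref.~\cite{asad09} found for the $k=3$ mode at $\lambda=7$ is thus a general property. In the two-mode model of Ref.~\cite{asad09}, Eq.~(\ref{eq_refl}) corresponds to the statement that the offsite interaction between non-overlapping modes is attractive. Result 2 requires neither localized modes nor weak tunneling.

\section{Summary and Outlook}
\label{conclusion}

For strongly flattened traps, we have shown that the symmetric dipolar condensate is stable up to
\[
D=\Big[\pi g\int U_{\nu_c}^4dz-o(1)\Big]\lambda^2
\]
for every Gaussian barrier, including $A=0$. It is the only state with bounded size and a margin bounded away from zero. Its limiting static response diverges at this threshold, while the response to odd perturbations stays bounded. For arbitrary aspect ratio, we have shown that the Josephson mode is the only odd mode that can trigger an instability, and that it can do so only if the compressibility is negative.

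Several questions remain open. Our compactness arguments do not say how large $\lambda$ has to be, so Result 1 makes no quantitative prediction for the range $\lambda\le12$ of Ref.~\cite{asad09}. We have not evaluated $\sigma_c$ numerically. Nor have we classified states whose margin tends to zero or whose size diverges as $\lambda\to\infty$. Lemma 5 shows that flat sequences are dynamically unstable once $\kappa_*(\bar\mu)<0$, but we do not exclude weakly stable, density-modulated states. Lastly, Result 2 gives a necessary condition for a continuous symmetry-breaking transition and does not locate that transition in cigar-shaped traps.

A natural next step is to resolve the window of width $o(\lambda^2)$ around $\sigma_c\lambda^2$. The competition between radial and angular rotons found in Refs.~\cite{rone07,asad09} is not decided at the order considered here.

\end{document}
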